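\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\blacklozenge$\par\medskip}

\title{A short proof of four bounds between proper and strong\\ edge-colorings of subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hocquard, Lajou, and Lu\v{z}ar proved that the edges of a subcubic graph can be partitioned into two matchings and five induced matchings, and also into one matching and eight induced matchings. They showed that one induced matching can be spared in both statements if the graph is in class~I. We give a short proof of all four bounds. The main step is a greedy coloring towards a single cycle, arranged so that the last edges see repeated colors. Neither the polynomial method nor a computer is used.
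\end{abstract}

\section{Introduction}

A \emph{proper edge-coloring} partitions the edges of a graph into matchings, and a \emph{strong edge-coloring} partitions them into induced matchings. We consider finite simple graphs that are \emph{subcubic}, i.e., of maximum degree at most~$3$. Such a graph has a proper edge-coloring with four colors by Vizing's theorem~\cite{Viz}. Three colors suffice if it is in \emph{class~I}, i.e., if its chromatic index equals its maximum degree. For a strong edge-coloring ten colors suffice, as shown by Andersen~\cite{And} and by Hor\'ak, Qing, and Trotter~\cite{HQT}.

Gastineau and Togni~\cite{GT} studied the colorings in between. A \emph{$(1^j,2^k)$-packing edge-coloring} is a partition of the edges into $j$ matchings and $k$ induced matchings, some of which may be empty. The case of three matchings had been settled earlier.

\begin{theorem}[Payan~\cite{Pay}; Fouquet and Vanherpe~\cite{FV}]\label{thm:payan}
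All subcubic graphs are $(1,1,1,2)$-packing edge-colorable.
\end{theorem}

Our subject is the following theorem on one and two matchings.

\begin{theorem}[Hocquard, Lajou, and Lu\v{z}ar~\cite{HLL}]\label{thm:main}
Let $G$ be a subcubic graph. Then $G$ is
\begin{itemize}
\item[$(a)$] $(1,1,2^5)$-packing edge-colorable;
\item[$(b)$] $(1,2^8)$-packing edge-colorable;
\item[$(c)$] $(1,1,2^4)$-packing edge-colorable, provided it is in class~I;
\item[$(d)$] $(1,2^7)$-packing edge-colorable, provided it is in class~I.
\end{itemize}
\end{theorem}

Most of the work in~\cite{HLL} goes into~$(d)$. It applies the Combinatorial Nullstellensatz to several families of configurations and distinguishes cycle lengths modulo~$3$. Two stronger results have appeared since. Liu, Santana, and Short~\cite{LSS} proved that all subcubic multigraphs are $(1,2^7)$-packing edge-colorable. They reduce to girth at least seven and then analyze edge-cuts, and two of their lemmas use a computer. Liu and Yu~\cite{LY} obtained $(1,1,2^4)$-packing edge-colorings of connected subcubic graphs with more than $70$ vertices by discharging.

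We give a short proof of Theorem~\ref{thm:main}; we do not reprove these two later results. Our proof of~$(d)$ quotes only Hall's theorem. Once a perfect matching is set aside, all edges away from a chosen cycle can be colored greedily with seven colors. The new point is that, in girth at least six, a single disjointness condition next to the cycle is enough to finish. Either two well-chosen colors let the greedy procedure run around the cycle, or a parity argument applies. The same greedy coloring, with the theorems of Brooks and Petersen, gives~$(b)$. As in~\cite{HLL}, Theorem~\ref{thm:payan} is used for~$(a)$ only.

Several ingredients are borrowed. Coloring edges by decreasing distance is standard for strong edge-colorings~\cite{And,Cra}. Atminas, Liu, and Xu~\cite[Lemma~2.7]{ALX} combine it with a fixed matching for maximum degree four, after removing small cuts, and Lemma~\ref{lem:greedy} is the subcubic analogue of their lemma. From~\cite{HLL} we take the use of Brooks' theorem in $(a)$ and~$(c)$, the choice of a two-colored cycle or a shortest chord in~$(d)$, and the device of adding an edge to make two sets of colors disjoint.

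Section~\ref{sec:prel} contains the notation and the greedy lemma. Sections~\ref{sec:ac}--\ref{sec:d} prove the four cases, and Section~\ref{sec:further} discusses the choice of the matching.

\section{Preliminaries}\label{sec:prel}

Two distinct edges of a subcubic graph $G$ \emph{see} each other if they share an end or are joined by an edge. The \emph{outer neighbors} of an edge $uv$ are the vertices of $(N(u)\cup N(v))\setminus\{u,v\}$. There are at most four of them, and $uv$ sees exactly the edges incident with them. A \emph{strong $k$-coloring} of a set $F\subseteq E(G)$ assigns colors from $\{1,\dots,k\}$ to its edges so that edges which see each other in $G$ get different colors. Equivalently, it is a proper coloring of the \emph{conflict graph} of $F$, whose vertex set is $F$ and whose adjacency is seeing. In a partial coloring, a color is \emph{available} for an edge if that edge sees no edge of this color.

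Besides Hall's theorem on distinct representatives~\cite{Hal}, we use two classical results.

\begin{theorem}[Brooks~\cite{Bro}]\label{thm:brooks}
For $d\ge3$, a connected graph of maximum degree at most $d$ is $d$-colorable unless it is $K_{d+1}$.
\end{theorem}

\begin{theorem}[Petersen~\cite{Pet}]\label{thm:petersen}
A cubic graph with at most one bridge has a perfect matching.
\end{theorem}

Call a matching $M$ \emph{full} if it covers all vertices of degree~$3$. Then $F=E(G)\setminus M$ has at most two edges at each vertex, so \emph{every edge sees at most eight edges of $F$}. A strong $k$-coloring of $F$, together with $M$, is a $(1,2^k)$-packing edge-coloring.

\begin{lemma}\label{lem:greedy}
Let $M$ be a full matching of a connected subcubic graph $G$, and let $F=E(G)\setminus M$.
\begin{itemize}
\item[$(i)$] For every nonempty $R\subseteq V(G)$, the edges of $F$ with no end in $R$ have a strong $7$-coloring.
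\item[$(ii)$] If $G$ is not cubic or contains a triangle, then $F$ has a strong $7$-coloring.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Color these edges in order of non-increasing distance from $R$, measured at the nearer end. When an edge is reached, it has an outer neighbor closer to $R$ than both its ends, and no edge at that vertex is colored yet. The other outer neighbors account for at most six colors.

$(ii)$ Let $r$ be a vertex of degree at most $2$, or a vertex of a triangle whose two edges in that triangle are in $F$. Apply $(i)$ with $R=\{r\}$. Each edge of $F$ at $r$ has at most three outer neighbors, so it can be colored too.
\end{proof}

In the proofs below we may, and do, assume that $G$ is connected.

\section{Proofs of the cases $(a)$ and $(c)$ of Theorem~\ref{thm:main}}\label{sec:ac}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(a)$ and $(c)$]
By Theorem~\ref{thm:payan}, $E(G)$ splits into matchings $M_1,M_2,M_3$ and an induced matching, which we take to be empty in case~$(c)$. It suffices to find a strong $4$-coloring of one $M_i$. Suppose there is none.

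The conflict graph of $M_i$ has maximum degree at most $4$, so by Theorem~\ref{thm:brooks} some five edges of $M_i$ pairwise see each other. Each of them must have four outer neighbors, one on each of the other four edges. Hence their ten ends have degree $3$ and no further neighbors. Thus $G$ is cubic of order $10$ and $M_i$ is perfect. Moreover, no triangle contains an edge of $M_i$, and no $4$-cycle contains two.

This holds for $i=1,2,3$. So the three matchings form a proper $3$-edge-coloring of $G$, and $G$ has girth at least~$5$. But the only cubic graph of order $10$ and girth at least $5$ is the Petersen graph, which is not $3$-edge-colorable.
\end{proof}

\section{Proof of the case $(b)$ of Theorem~\ref{thm:main}}\label{sec:b}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(b)$]
We use induction on the number of edges, the edgeless case being trivial. If $xy$ is a bridge, color both components of $G-xy$, numbering the induced matchings $1,\dots,8$. The bridge sees at most six edges on each side. We can therefore renumber on each side so that $xy$ does not see color $8$, the numbers used at $x$ lie in $\{1,2\}$, and those used at $y$ lie in $\{3,4\}$. Now give $xy$ color~$8$.

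Suppose that $G$ is bridgeless but not cubic. Take two copies of $G$ and join each vertex of degree $2$ to its copy. This cubic graph has at most one bridge, so it has a perfect matching. The restriction of that matching to $G$ is full, and Lemma~\ref{lem:greedy}$(ii)$ applies.

Finally, suppose that $G$ is bridgeless and cubic, and let $F$ be the complement of a perfect matching. The conflict graph of $F$ has maximum degree at most $8$. It is connected, because $G$ is connected and $F$ covers every vertex. Its order $|F|=|V(G)|$ is even, so it is not $K_9$, and Theorem~\ref{thm:brooks} gives a strong $8$-coloring of $F$.
\end{proof}

\section{Proof of the case $(d)$ of Theorem~\ref{thm:main}}\label{sec:d}

\subsection{Auxiliary results}

We need two facts on coloring from lists. The first is known: it is derived from the Nullstellensatz in~\cite{HLL}, and statements of this kind are studied systematically in~\cite{CR}. We prove it directly.

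\begin{lemma}\label{lem:six}
Let $H$ be a graph on six vertices $x,x',y,y',z,z'$ with $xx',yy'\notin E(H)$. If $z,z'$ have lists of size at least $4$ and the other vertices have lists of size at least $3$, then $H$ can be properly colored from the lists.
\end{lemma}

\begin{proof}
Suppose that $x,x'$ have disjoint lists, and so do $y,y'$. A vertex set containing one of these pairs has at least six colors in its lists. Any other set has at most four vertices, and contains $z$ if it has four. So Hall's theorem applies.

Otherwise we may give $x$ and $x'$, say, the same color and delete it from the other lists. If $y$ and $y'$ still have a common color, use it on both; then $z$ and $z'$ have at least two colors each, and we finish. If not, $y,y'$ have disjoint lists of size at least $2$ and $z,z'$ have lists of size at least $3$, so Hall's theorem applies again.
\end{proof}

\begin{lemma}\label{lem:even}
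Let $e_1,\dots,e_k$ be the consecutive edges of a cycle of even length $k\ge6$, with indices modulo $k$. Let $S_1,\dots,S_k$ be $2$-subsets of $\{1,\dots,7\}$, two consecutive ones being equal. Then the cycle has a strong edge-coloring in which each $e_i$ gets a color from $L_i=\{1,\dots,7\}\setminus(S_i\cup S_{i+1})$.
\end{lemma}

\begin{proof}
Say $S_k=S_1$. Then $|L_k|=5$, so $e_k$ can be colored last. If $L_1,\dots,L_{k-1}$ were all the same $3$-set, then $S_1,\dots,S_k$ would alternate between two disjoint pairs, giving $S_k=S_2\ne S_1$. So we can shrink these $k-1$ lists to $3$-sets that are not all equal.

Let $j$ be the least index with $L_j\ne L_1$. Give $e_j$ a color from $L_j\setminus L_1$, and color $e_{j+1},\dots,e_{k-1}$ greedily in this order. Each of the six orderings of $L_1$, repeated periodically, colors $e_1,\dots,e_{j-1}$. A conflict can arise only between $e_1$ and $e_{k-1}$, or between $e_{j-1}$ and $e_{j+1}$. Each of these excludes at most two orderings, so some ordering works.
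\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(d)$]
Suppose that $G$ has a proper $3$-edge-coloring $\pi$ but no $(1,2^7)$-packing edge-coloring. Each color class of $\pi$ is a full matching, so $G$ is cubic and triangle-free by Lemma~\ref{lem:greedy}$(ii)$.

At each step we choose a color class $M$ of $\pi$ and an induced cycle $C=v_1\dots v_k$. We put $F=E(G)\setminus M$ and $e_i=v_iv_{i+1}$, with indices modulo $k$, and let $f_i=v_iw_i$ be the third edge at $v_i$. A \emph{base coloring} is a strong $7$-coloring of the edges of $F$ with no end on $C$; one exists by Lemma~\ref{lem:greedy}$(i)$. Let $S_i$ be the set of colors that it uses at $w_i$. Under a base coloring:
\begin{itemize}
\item $|S_i|\le2$, and $|S_i|\le1$ if $f_i\in F$;
\item the colors seen by $e_i$ are exactly those in $S_i\cup S_{i+1}$;
\item $f_i$ has at least three available colors, since two of its outer neighbors lie on $C$.
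\end{itemize}

\begin{claim}\label{cl:four}
There is no $4$-cycle in $G$.
\end{claim}

\begin{proofclaim}
Let $C$ be a $4$-cycle, and choose a class $M$ containing two of its edges. A base coloring leaves six edges of $F$ uncolored: $f_1,\dots,f_4$, and two edges of $C$ with at least five available colors each. If $f_1$ does not see $f_3$ and $f_2$ does not see $f_4$, then Lemma~\ref{lem:six} completes the coloring.

By symmetry, we may thus assume that $w_1=w_3$ or $w_1w_3\in E(G)$. In the first case $S_1=S_3=\emptyset$. In the second case, start again with $M$ the class of $w_1w_3$. This class avoids $f_1$ and $f_3$, so it also contains two edges of $C$. In both cases $S_1\cap S_3=\emptyset$. Exchanging the names of $v_2$ and $v_4$ if necessary, we have $e_1,e_3\in M$.

Color $f_1,\dots,f_4$ greedily; this is possible because each sees the uncolored edges $e_2,e_4\in F$. Let $T$ be a set of three colors not used on $f_1,\dots,f_4$. The nonempty sets $T\setminus(S_2\cup S_3)$ and $T\setminus(S_4\cup S_1)$ are available for $e_2$ and $e_4$, respectively, so we can finish unless they are the same singleton. In that event each $S_i$ is a singleton and $S_2\cup S_3=S_4\cup S_1$, which forces $S_1=S_2$ and $S_3=S_4$. Now put $e_2,e_4$ into the matching in place of $e_1,e_3$. Each of $e_1,e_3$ has two available colors in $T$, so the coloring can be completed, a contradiction.
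\end{proofclaim}

\begin{claim}\label{cl:five}
There is no $5$-cycle in $G$.
\end{claim}

\begin{proofclaim}
Let $C$ be a $5$-cycle. Some class $M$ contains exactly one of its edges, say $e_5$. A base coloring leaves six edges of $F$ uncolored: $e_1,e_4$, with at least four available colors each, and $f_1,e_3,f_5,e_2$, with at least three each. As $G$ has no shorter cycle, the $w_i$ are distinct. Hence $f_1$ does not see $e_3$ and $f_5$ does not see $e_2$. Lemma~\ref{lem:six} completes the coloring, a contradiction.
\end{proofclaim}

So $G$ has girth at least~$6$. Fix any class $M$. Every edge now sees exactly eight edges of $F$, two at each outer neighbor. We choose $C$ as follows.
\begin{itemize}
\item[(I)] If some path in $F$ has its ends joined by an edge of $M$, take a shortest such path $v_1\dots v_k$ and close it by the edge $e_k\in M$.
\item[(II)] Otherwise, let $C$ be any cycle of the $2$-factor $F$.
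\end{itemize}
In both cases $C$ is induced and $f_2,\dots,f_{k-1}\in M$. In case~(II), no edge of $F$ has exactly one end on $C$, so all $S_i$ have size~$2$. In case~(I), the only such edges are $f_1$ and $f_k$, and $w_i\notin\{w_1,w_k\}$ for $i\in\{3,4\}$. Indeed, otherwise $w_1v_1\dots v_i$ or $v_i\dots v_kw_k$ would be a shorter choice of path. Thus in both cases every base coloring has $|S_3|=|S_4|=2$.

\begin{claim}\label{cl:link}
Some base coloring satisfies $S_2\cap S_4=\emptyset$.
\end{claim}

\begin{proofclaim}
Let $G_0=G-\{f_2,f_4\}$. Suppose that $G_0$ is disconnected, and let $X$ be the vertex set of a component. One or two edges $x_iy_i$ of $G$ leave $X$, where $x_i\in X$, and they belong to $M$. Color the edges of $F$ in $G[X]$ and in $G-X$ by applying Lemma~\ref{lem:greedy}$(ii)$ to each component. Let $A_i$ and $B_i$ be the sets of colors at $x_i$ and $y_i$. We permute the colors in $G[X]$ so that $A_i\cap B_i=\emptyset$ for each $i$. If $|\bigcup A_i|+|\bigcup B_i|\le7$, we make the two unions disjoint. Otherwise $A_1,A_2$ are disjoint pairs, as are $B_1,B_2$, and we send $A_1$ to $B_2$ and $A_2$ to $B_1$. This gives a strong $7$-coloring of $F$ in $G$, a contradiction.

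So $G_0$ is connected. By the girth, $w_2$ and $w_4$ are distinct and nonadjacent. The graph $G'=G_0+w_2w_4$ is subcubic but not cubic, and $E(G')\setminus F$ is a full matching of it. By Lemma~\ref{lem:greedy}$(ii)$, $F$ has a strong $7$-coloring in $G'$. Its restriction to the edges with no end on $C$ is a base coloring in $G$, and the edge $w_2w_4$ ensures that $S_2\cap S_4=\emptyset$.
\end{proofclaim}

Fix such a base coloring, and list the uncolored edges of $F$ as
\[
f_1,f_k,e_{k-1},\dots,e_2,e_1\quad\text{in case (I)},\qquad\quad
e_k,e_{k-1},\dots,e_2,e_1\quad\text{in case (II)}.
\]
Each edge that precedes $e_4$ sees the next two edges of the list. So the edges preceding $e_4$ can be colored greedily in this order, even if $e_1$ and $e_2$ have been colored beforehand. We call this step the \emph{sweep}.

\begin{claim}\label{cl:sweep}
We have $|S_1|=2$, and $S_3$ equals $S_2$ or $S_4$.
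\end{claim}

\begin{proofclaim}
Assume first that $S_3=S_4$, and suppose that $|S_1|\le1$. Give $e_1$ a color from $S_3\setminus S_1$; it is available because $S_2\cap S_4=\emptyset$. Perform the sweep, and then color $e_4,e_2,e_3$ in this order. Each sees at most six colors at its turn:
\begin{itemize}
\item $e_4$ sees the uncolored edges $e_2$ and $e_3$;
\item $e_2$ sees the uncolored edge $e_3$, and sees the color of $e_1$ a second time at $w_3$;
\item $e_3$ sees the same two colors at $w_3$ and at $w_4$.
\end{itemize}
This colors all of $F$, a contradiction. So $|S_1|=2$, as required.

Assume now that $S_3\ne S_4$. Suppose we can color $e_1$ and $e_2$ so that
\begin{equation}\label{eq:goal}
c_2\in S_4\qquad\text{and}\qquad|\{c_1,c_2\}\cup S_3\cup S_4|\le4,
\end{equation}
where $c_i$ is the color of $e_i$. After the sweep we can color $e_4$, which sees the uncolored edge $e_3$ and sees $c_2$ twice. Then we can color $e_3$, which sees only the colors in~\eqref{eq:goal} and those of $e_4$ and $e_5$. Hence \eqref{eq:goal} cannot be achieved.

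Every color of $S_4\setminus S_3$ is available for $e_2$. If $S_3$ meets $S_4$, we achieve \eqref{eq:goal} by taking $c_2\in S_4\setminus S_3$ and then any available $c_1$ (the edge $e_1$ sees at most five colors). So $S_3\cap S_4=\emptyset$. If some color of $S_3\cup S_4$ lies outside $S_1\cup S_2$, we achieve \eqref{eq:goal} by taking it as $c_1$ and choosing $c_2\in S_4\setminus\{c_1\}$. So the $4$-set $S_3\cup S_4$ equals $S_1\cup S_2$. This gives $|S_1|=|S_2|=2$, and $S_2=S_3$ because $S_2\cap S_4=\emptyset$.
\end{proofclaim}

Since $|S_1|=2$, we have $f_1\notin F$, so we are in case~(II). The cycle $C$ is then two-colored by $\pi$, and its length is even. By Claim~\ref{cl:sweep}, two consecutive sets $S_i$ are equal. As $C$ is induced, Lemma~\ref{lem:even} extends the base coloring to all of $F$. This contradiction completes the proof.
\end{proof}

\section{Further Work}\label{sec:further}

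Claims~\ref{cl:four} and~\ref{cl:five} are the only places where the matching in~$(d)$ is specially chosen or changed. So if a connected class~I subcubic graph is not cubic, contains a triangle, or has girth at least six, then any color class of any proper $3$-edge-coloring can serve as the matching.

Some restriction is necessary. The Wagner graph is an $8$-cycle with its four long diagonals, and the diagonals form a color class of a proper $3$-edge-coloring. The other eight edges pairwise see each other, so they need eight colors. The strengthening of~$(d)$ to an arbitrary prescribed color class, stated in Section~5.2 of the 2020 arXiv version of~\cite{HLL}, therefore needs an exception. Theorem~\ref{thm:main} is not affected.

\begin{question}
For which cubic graphs $G$ and perfect matchings $M$ does $E(G)\setminus M$ have no strong $7$-coloring?
\end{question}

\end{document}
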